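\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\QED}{\hfill{\it Q.E.D.}}

\begin{document}

\title{\bf On the Undecidability of No-Signaling Correlations in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When several parties are served by independent sources, the principles of no-signaling and independence constrain their outputs under any physical theory.
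We show that the set of distributions allowed by these principles has no effective characterization: membership is undecidable, even approximately and even for finite alphabets.
We also settle the question left open by the theorem of Beigi and Renou (2022), namely whether the principles force the covariance matrix to split into one positive semidefinite term per source in every network.
The answer is yes for at most three sources, and no for a network with four sources and ten parties.
Our method is borrowed from the analysis of large Bayesian games by Miyashita and Ui (2024).
It replaces an infinite family of joint distributions by linear restrictions and a positivity condition on second moments, and then recovers the distributions as Gaussian ones.
The undecidability result combines this method with the uncomputability of the sofic value of subgroup tests.
\end{abstract}

\section{Introduction}

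\subsection{Correlations without a Physical Theory}

In a network experiment, independent sources send systems to overlapping groups of parties, and each party reports an outcome.
The distributions that can arise depend on whether the systems are classical, quantum, or something else.
The following example will accompany us through the paper.

\begin{example}\label{ex}
There are four sources and four parties, both numbered $1,\ldots,4$.
Party $i$ is attached to every source except source $i$ and reports a real number $Y_i$.
Any three parties have a common source, but the four together do not.
If the sources are classical or quantum, the covariance matrix of the reports is a sum of four positive semidefinite matrices, the $i$th of which vanishes in row and column $i$.\footnote{Such a decomposition holds in every network. See Kela et al.\ (2020) for classical sources and \AA berg et al.\ (2020) for quantum sources.}
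Applying the Cauchy--Schwarz inequality to each term gives
\begin{equation}\label{ineq}
\Var[Y_1+Y_2+Y_3+Y_4]\le 3\sum_{i=1}^4\Var[Y_i].
\end{equation}
\end{example}

Some restrictions survive without any assumption on the nature of the sources.
Suppose only that devices can be duplicated and rewired, that identically wired groups of parties behave identically, and that groups with no common source are independent.
These are the principles of \emph{no-signaling and independence} (NSI).
They require the observed distribution to extend consistently to every rewiring, or \emph{inflation}, of the network.\footnote{Henson, Lal, and Pusey (2014) initiated the study of theory-independent constraints in general causal structures. Inflations are due to Wolfe, Spekkens, and Fritz (2019), who call those used here non-fanout inflations. The name NSI is from Gisin et al.\ (2020). See also Bancal and Gisin (2021), Coiteux-Roy, Wolfe, and Renou (2021), and the survey by Tavakoli et al.\ (2022).}

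A basic problem in this literature is to characterize the distributions compatible with NSI.
In a Bell experiment with one source, the no-signaling distributions form an explicit polytope.
For networks there is a hierarchy of necessary conditions, obtained from larger and larger inflations.
To our knowledge, it has remained unknown whether the hierarchy can be stopped at a computable level, or whether any other algorithm decides compatibility.

\subsection{Covariance Tests and Undecidability}

The difficult direction is to prove that a distribution \emph{is} compatible, since this takes a consistent choice of distributions on infinitely many inflations.
We handle it with an idea of Miyashita and Ui (2024), who build on Bergemann and Morris (2013).
To describe the equilibria of a linear game across all information structures, they show that second moments obey linear restrictions and a positivity constraint, and that a Gaussian process realizes any moments obeying both.
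In Proposition~\ref{prop_moment}, we let inflations play the part of information structures.
Compatibility of a Gaussian distribution then becomes a lower bound on one quadratic form that is uniform over inflations.

Proposition~\ref{prop_link} supplies such bounds.
In general, two copies of parties may share some but not all of their common sources, and the observed distribution says nothing about their covariance.
We add auxiliary parties whose presence makes every such partial sharing expensive in the quadratic form.
Only the inflations without partial sharing then matter, and these can be controlled through the design of the network.

The first consequence concerns the decomposition behind \eqref{ineq}.
Beigi and Renou (2022) derived it from NSI alone when any two parties have at most one common source, leaving the other networks open.
Proposition~\ref{prop_dec} shows that it holds in all networks with at most three sources and fails in one with four.\footnote{The closest example we know is that of Centeno et al.\ (2026), where NSI permits perfect coordination without a common cause in a causal structure with intermediate transformations; see also Centeno and Wolfe (2024). Our example has a similar tetrahedral geometry, but it contains only sources and measurements.}

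The second consequence is our main result.
Proposition~\ref{prop_main} shows that no algorithm can tell compatible distributions from those at a prescribed distance from every compatible one.
This contrasts with the classical case, where compatibility is decidable (Rosset, Gisin, and Wolfe, 2018) and the corresponding hierarchy converges at an explicit rate (Navascu\'es and Wolfe, 2020).
For quantum correlations, the analogous impossibility is the theorem MIP$^*$=RE of Ji et al.\ (2020).
Our proof relies on a descendant of that theorem, due to Bowen, Chapman, Lubotzky, and Vidick (2024) and Bowen, Chapman, and Vidick (2024), which we use as a black box.

Section~\ref{sec_moment} introduces the model and the two tools.
Section~\ref{sec_dec} treats covariance decomposition, and Section~\ref{sec_und} treats undecidability.
Section~\ref{sec_conc} discusses the scope of the results.
Proofs are collected in the appendixes.

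\section{Second Moments in Networks}\label{sec_moment}

\subsection{Setup}

A \emph{network} consists of a finite set of sources, a finite set $P$ of parties, and a nonempty set $S_p$ of sources for each $p\in P$.

An \emph{inflation} is a finite set $I$ of \emph{copies} of parties.
Each $x\in I$ has a type $p(x)\in P$ and, for every $\alpha\in S_{p(x)}$, an index $x_\alpha\in\mathbb N$ naming the copy of source $\alpha$ to which it is attached.
Systems cannot be cloned, so we require that \emph{a source copy is attached to at most one copy of each party}.
For distinct $x,y\in I$, put
\[
T(x,y)=\{\alpha\in S_{p(x)}\cap S_{p(y)}: x_\alpha=y_\alpha\}.
\]
This set is empty when $p(x)=p(y)$.
An isomorphism of inflations is a bijection preserving types and the sets $T(x,y)$.
Subsets of inflations are inflations.
The network itself is the inflation with one copy of each party and all indexes equal.

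\begin{definition}\label{def_nsi}
A distribution $\mu$ on $\R^P$ is \emph{compatible} if one can assign a distribution $\mu_I$ on $\R^I$ to every inflation $I$, with $\mu$ assigned to the network itself, so that:
\begin{enumerate}[\rm (N1).]
\item Every isomorphism from a subset $J\subseteq I$ to an inflation $I'$ carries the marginal of $\mu_I$ on $J$ to $\mu_{I'}$.
\item Disjoint sets $J,J'\subseteq I$ that share no source copy have independent outputs under $\mu_I$.
\end{enumerate}
A matrix is \emph{feasible} if it is the covariance matrix of a compatible distribution.
\end{definition}

Compatibility is preserved when each party processes its output using private randomness, since all copies of that party can do the same independently.

\begin{remark}
Every causal probabilistic theory with reproducible devices satisfies (N1) and (N2).
Conversely, a family $(\mu_I)$ can be read as such a theory.
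Give each wire $(\alpha,p)$ its own system type, and take as operations one preparation per source, one measurement per party, and discarding.
The closed circuits are then the inflations.
By (N2), probabilities multiply over separate circuits, and by (N1), ignoring an outcome is the same as discarding the measured systems.
\end{remark}

\subsection{Moment Restrictions}

The next definition is our counterpart of the equilibrium moments of Miyashita and Ui (2024), with consistency in place of their obedience condition.

\begin{definition}\label{def_moment}
A \emph{moment system} for a symmetric matrix $C\in\R^{P\times P}$ is a collection of numbers $c_{pq}(T)=c_{qp}(T)$, for $p\ne q$ and $T\subseteq S_p\cap S_q$, satisfying:
\begin{itemize}
\item \emph{Consistency}: $c_{pq}(\emptyset)=0$ and $c_{pq}(S_p\cap S_q)=C_{pq}$.
\item \emph{Positivity}: for every inflation $I$, the following matrix is positive semidefinite:
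\[
\Gamma_I(x,y)=\begin{cases}
C_{p(x)p(x)}&\text{if }x=y,\\
c_{p(x)p(y)}(T(x,y))&\text{if }p(x)\ne p(y),\\
0&\text{otherwise}.
\end{cases}
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_moment}
A symmetric matrix $C$ is feasible if and only if it has a moment system.
In that case, the Gaussian distribution $\calN(0,C)$ is compatible.
\end{proposition}

Call an inflation \emph{coherent} if each $T(x,y)$ is either empty or all of $S_{p(x)}\cap S_{p(y)}$.
For a symmetric matrix $Q\in\R^{P\times P}$ and any inflation $I$, define the \emph{lift} of $Q$ by
\[
Q^I(x,y)=\begin{cases}
Q_{p(x)p(y)}&\text{if }x=y\text{ or }T(x,y)=S_{p(x)}\cap S_{p(y)}\ne\emptyset,\\
0&\text{otherwise}.
\end{cases}
\]
Each row of $Q^I$ has at most one nonzero entry per type, so its operator norm satisfies
\begin{equation}\label{norm}
\|Q^I\|\le B(Q):=\max_p\sum_q|Q_{pq}|.
\end{equation}
On a coherent inflation, consistency gives $\Gamma_I=C^I$.
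This yields a necessary condition involving $C$ alone.

\begin{corollary}\label{cor_coh}
If $C$ is feasible, then $C^I$ is positive semidefinite for every coherent inflation $I$.
\end{corollary}

\setcounter{example}{0}
\begin{example}[Continued]
In a coherent inflation, suppose that $y$ shares a source copy with each of two distinct copies $x$ and $z$.
Some source is common to their three types, and by coherence all three use the same copy of it.
Hence the inflation splits into groups of pairwise sharing copies, each group containing at most one copy of each party.
It follows that $Q^I$ is a direct sum of principal submatrices of $Q$.
In particular, its smallest eigenvalue is at least that of $Q$.
\end{example}

\subsection{Link Parties}

We now enlarge a network so that Corollary~\ref{cor_coh} acquires a converse.
For every pair $\ell=\{p,q\}$ of parties with $|S_p\cap S_q|\ge2$, add a \emph{link party} $\ell$ with $S_\ell=S_p\cap S_q$.
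We call the result the \emph{linked network}.
It has the same sources as the original one.

Say that a symmetric matrix $Q$ \emph{respects} the original network if $Q_{pq}=0$ whenever $S_p\cap S_q=\emptyset$.
Extend such a $Q$ by zeros to the link parties, and for $K\ge0$ set
\begin{equation}\label{CK}
C_K=Q+K\sum_{\ell=\{p,q\}}(e_p+e_q+e_\ell)(e_p+e_q+e_\ell)^\top,
\end{equation}
where the $e$'s are coordinate vectors.

\begin{proposition}\label{prop_link}
Let $Q$ respect a network with $n$ parties, and let $\delta,\gamma>0$.
\begin{enumerate}[\rm i).]
\item Suppose that $f^\top Q^If\ge\delta\|f\|^2$ for every coherent inflation $I$ and every $f\in\R^I$.
Then $C_K$ is feasible in the linked network whenever $K\ge B(Q)+B(Q)^2/\delta$.
\item Suppose that $f^\top Q^If\le-\gamma\|f\|^2$ for some coherent inflation $I$ and some $f\ne0$.
Then the linked network has a coherent inflation $J$ and a vector $h\ne0$ such that $h^\top C_K^Jh\le-\frac{\gamma}{2n}\|h\|^2$ for all $K$.
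\end{enumerate}
\end{proposition}

The second term of \eqref{CK} is a large noise, added to the outputs of $p$ and $q$ and reported by their link.
An observer can subtract it from a copy of $p$ only with help from a copy of $q$ or $\ell$ that uses the same copies of all sources in $S_\ell$.
Suppose that copies of $p$ and $q$ share only some of these sources.
Each then needs its own copy of the link, and the two link copies would share a source copy, which is forbidden.
So one of the two outputs stays hidden in noise.

\section{Covariance Decomposition}\label{sec_dec}

A matrix $C$ is \emph{decomposable} if $C=\sum_\alpha C_\alpha$, where each $C_\alpha$ is positive semidefinite and vanishes outside the rows and columns of the parties attached to source $\alpha$.
Every decomposable matrix is feasible: let source $\alpha$ distribute the coordinates of an $\calN(0,C_\alpha)$ vector, and let each party add up what it receives.

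\begin{proposition}\label{prop_dec}
In a network with at most three sources, every feasible matrix is decomposable.
There is a network with four sources and ten parties that has a compatible distribution, with finitely many outcomes, whose covariance matrix is not decomposable.
\end{proposition}

The running example provides the second assertion.

\setcounter{example}{0}
\begin{example}[Continued]
The linked network has six link parties, and the link $\{i,j\}$ is attached to the two sources other than $i$ and $j$.
Let $Q$ have diagonal entries $4$ and off-diagonal entries $3$.
Its smallest eigenvalue is $1$, and $B(Q)=13$.
By Propositions~\ref{prop_moment} and~\ref{prop_link}, the distribution of $X\sim\calN(0,C_{182})$ is compatible.
Define
\[
Y_i=X_i-\sum_{j\ne i}X_{\{i,j\}}.
\]
No party appearing in $Y_i$ is attached to source $i$.
Thus a decomposition of the covariance matrix of $X$ would induce one for $Y$ and imply \eqref{ineq}.
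But the noise cancels, so $Y$ has covariance matrix $Q$, and \eqref{ineq} reads $52\le48$.

The same construction works for any positive definite $Q$, with a suitable $K$.
The correlations between the $Y_i$ can therefore be arbitrarily close to $1$, whereas \eqref{ineq} bounds a common correlation by $2/3$ in classical and quantum theory.
\hfill$\triangle$
\end{example}

\section{Application to the Compatibility Problem}\label{sec_und}

Decomposability can be tested by a semidefinite program.
After Proposition~\ref{prop_dec}, one might look for a more elaborate test that is exact in all networks.
We show that none exists.

\subsection{Subgroup Tests}

A \emph{test} consists of a finite set $\Sigma$ of generators, a finite nonempty set $\calW$ of nonempty words in the generators and their inverses, and a family $\calA$ of subsets of $\calW$.
An \emph{action} assigns to each generator a permutation of a finite nonempty set $\Omega$.
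We write $\omega w$ for the image of $\omega\in\Omega$ under the word $w$, read from left to right.
A point $\omega$ is \emph{good} if
\[
\{w\in\calW:\omega w=\omega\}\in\calA.
\]
The \emph{defect} of the test is the infimum, over all actions, of the fraction of points that are not good.

\begin{lemma}[Bowen, Chapman, Lubotzky, and Vidick, 2024; Bowen, Chapman, and Vidick, 2024]\label{lem_bclv}
There is an algorithm that takes a Turing machine and returns a test and a rational $\varepsilon\in(0,1]$ such that the defect is $0$ if the machine halts and at least $\varepsilon$ if it does not.\footnote{The original statement concerns a distribution over finitely many challenges, each a Boolean function of which words in a finite list fix a random point. The sofic value is the supremum of the passing probability over finite actions. It equals $1$ if the machine halts and is otherwise at most $1-\varepsilon$, with $\varepsilon$ computable from the machine. Our form follows by calling a point good when it passes every challenge of positive probability.}
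\end{lemma}

The next lemma translates the defect into a spectral property of coherent inflations.

\begin{lemma}\label{lem_enc}
From a test and a rational $\varepsilon\in(0,1]$, one can compute a network with at most three sources per party, a rational symmetric matrix $Q$ respecting it, and a rational $\delta>0$, such that:
\begin{enumerate}[\rm i).]
\item If the defect is at least $\varepsilon$, then $f^\top Q^If\ge\delta\|f\|^2$ for every coherent inflation $I$ and every $f$.
\item If the defect is $0$, then $f^\top Q^If\le-\frac\delta2\|f\|^2$ for some coherent inflation $I$ and some $f\ne0$.
\end{enumerate}
\end{lemma}

In the construction, sources are the vertices of a graph.
A party with two sources matches copies of one with copies of the other, and so plays the role of a permutation.
A party with three sources, together with coherence, forces a product of three such matchings to have a fixed point.
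A sign reversal lets us also require that a point is \emph{not} fixed.

\subsection{Undecidability}

\begin{proposition}\label{prop_main}
There is an algorithm that takes a Turing machine and returns a network with at most three sources per party, a distribution $\mu$ on finite alphabets with rational probabilities, and a rational $\kappa>0$, such that:
\begin{enumerate}[\rm i).]
\item If the machine does not halt, then $\mu$ is compatible.
\item If the machine halts, then no compatible distribution on these alphabets is within total variation distance $\kappa$ of $\mu$.
\end{enumerate}
Hence compatibility is undecidable, both exactly and approximately.
Feasibility of a rational covariance matrix is undecidable as well.
\end{proposition}

The statement about matrices follows by chaining Lemma~\ref{lem_bclv}, Lemma~\ref{lem_enc}, and Proposition~\ref{prop_link}.
To obtain a statement about distributions, we need to know \emph{which} distribution realizes a feasible matrix.
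Proposition~\ref{prop_moment} tells us that the Gaussian one does, and we discretize it in a way that keeps probabilities rational.

Say that $\mu$ \emph{passes level $m$} if a family as in Definition~\ref{def_nsi} exists on the inflations with at most $m$ copies of each party.

\begin{corollary}\label{cor_level}
For rational distributions on finite alphabets, incompatibility is complete for the class of recursively enumerable problems.
No computable function of the network, $\mu$, and $\kappa$ bounds the first level failed by every $\mu$ at distance at least $\kappa$ from the compatible set.
\end{corollary}

\section{Concluding Comments}\label{sec_conc}

For a single source, replacing quantum theory by no-signaling turns an undecidable problem into a linear program.
Our results show that this simplification is lost when there are several independent sources.
The difficulty is already present in second moments, and it enters through parties that have more than one source in common.

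The results have three limits.
First, the network in Proposition~\ref{prop_main} grows with the machine, so we do not settle decidability for a fixed network such as the triangle.
Second, we impose only (N1) and (N2), and make no claim about theories subject to further axioms such as finite dimension or local tomography.
Third, we do not classify the networks with four or more sources in which feasibility implies decomposability.

\appendix
\begin{center}\Large\bf Appendix\end{center}

\section{Mathematical Preliminaries}

A \emph{cover} of a finite simple graph replaces each vertex by a finite nonempty set, its \emph{fiber}, and each edge by a perfect matching between the two fibers.
A walk has a unique lift from any vertex above its starting point.
A triangle is \emph{closed} at a vertex of the cover if its lift from that vertex is a triangle.
The next lemma is a local form of the standard construction of a simplicial complex from a group presentation.

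\begin{lemma}\label{lem_disc}
Given $\Sigma$ and $\calW$, one can construct a simple graph $G$ with a vertex $o$, oriented triangles $\Delta_s$ $(s\in\Sigma)$ and $\Delta_w$ $(w\in\calW)$ based at $o$, and a set of triangles called faces, such that:
\begin{enumerate}[\rm i).]
\item Every action on $\Omega$ yields a cover with fiber $\Omega$ over $o$ in which all faces are closed everywhere, and the lift of $\Delta_w$ from $\omega$ ends at $\omega w$.
\item In any cover, let $s\in\Sigma$ act on the fiber over $o$ by lifting $\Delta_s$.
Suppose that all faces are closed at all vertices within distance $3$ of a point $\omega$ of this fiber.
Then, for every $w\in\calW$, the lift of $\Delta_w$ from $\omega$ ends at $\omega w$, and $\omega w'$ is within distance $4$ of $\omega$ for every prefix $w'$ of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with one triangle for each generator and one for each word, pairwise meeting only at $o$.
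Fix $w\in\calW$.
Let $v_0,v_1,\ldots,v_m=v_0=o$ be the closed walk that spells $w$ along the triangles $\Delta_s^{\pm1}$ and then traverses $\Delta_w$ backwards.
Add new vertices $z,u_0,\ldots,u_{m-1}$ and the faces
\[
\{u_i,v_i,v_{i+1}\},\qquad\{u_i,u_{i+1},v_{i+1}\},\qquad\{u_i,u_{i+1},z\},
\]
together with their edges, indexes being taken modulo $m$.
Doing this for every $w$ defines $G$.

For i), label oriented edges by elements of the free group on $\Sigma$, with reversed edges receiving inverses.
Label the first edge of $\Delta_s$ by $s$, the first edge of $\Delta_w$ by $w$, and their other edges by $1$.
For each $w$, let $h_i$ be the product of the labels along $v_0,\ldots,v_i$, so that $h_m=h_0=1$.
Label $(u_i,v_i)$ by $h_i$, label $(u_i,v_{i+1})$ by $h_{i+1}$, and label edges between new vertices by $1$.
The labels multiply to $1$ around every face.
The required cover joins $(v,\omega)$ to $(v',\omega h)$ whenever $(v,v')$ has label $h$.

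For ii), let $\tilde v_0=\omega,\ldots,\tilde v_m$ be the lifted walk.
Let $\tilde z$ be the endpoint of the lift of $o,u_0,z$ from $\omega$, and let $\tilde u_i$ be the neighbor of $\tilde z$ above $u_i$.
Each $\tilde u_i$ is within distance $3$ of $\omega$.
Faces of the third kind show that $\tilde u_i$ is adjacent to $\tilde u_{i+1}$.
If $\tilde v_i$ is adjacent to $\tilde u_i$, then faces of the first two kinds show that $\tilde v_{i+1}$ is adjacent to $\tilde u_i$ and then to $\tilde u_{i+1}$.
By induction, every $\tilde v_i$ is within distance $4$ of $\omega$, and $\tilde v_m$ is the neighbor of $\tilde u_0$ above $o$, which is $\omega$.
Thus the lifted walk is closed, and both claims follow.
\end{proof}

\section{Proof for Section \ref{sec_moment}}

\subsection*{Proof of Proposition \ref{prop_moment}}

Let $C$ be the covariance matrix of a compatible distribution.
By (N1), every copy of $p$ has variance $C_{pp}$.
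Also by (N1), the covariance of copies $x,y$ of distinct types $p,q$ depends only on $p$, $q$, and $T(x,y)$.
Call it $c_{pq}(T(x,y))$.
Condition (N2) shows that $c_{pq}(\emptyset)=0$ and that distinct copies of one type are uncorrelated.
The network itself gives $c_{pq}(S_p\cap S_q)=C_{pq}$.
Thus consistency holds, and $\Gamma_I$ is the covariance matrix of $\mu_I$, which gives positivity.

Conversely, given a moment system, put $\mu_I=\calN(0,\Gamma_I)$.
Taking a marginal corresponds to taking a principal submatrix, and isomorphisms preserve the entries, so (N1) holds.
If $J$ and $J'$ share no source copy, the corresponding block of $\Gamma_I$ is zero.
Uncorrelated jointly Gaussian vectors are independent, so (N2) holds.
On the network itself, $\Gamma_I=C$. \QED

\subsection*{Proof of Proposition \ref{prop_link}}

Let $J$ be an inflation of the linked network.
For each link $\ell=\{p,q\}$, partition the copies of types $p$, $q$, and $\ell$ into \emph{$\ell$-classes} according to their indexes $(x_\alpha)_{\alpha\in S_\ell}$.
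Define
\begin{equation}\label{form}
F_J(f)=f^\top Q^Jf+K\,\Pi_J(f),\qquad
\Pi_J(f)=\sum_\ell\ \sum_{\ell\text{-classes }U}\Bigl(\sum_{x\in U}f_x\Bigr)^2.
\end{equation}
A diagonal entry of the matrix of $F_J$ depends only on the type.
An off-diagonal entry depends only on the two types and on $T(x,y)$, and it vanishes when $T(x,y)=\emptyset$.
On the linked network itself, the matrix is $C_K$.
Hence these entries satisfy consistency for $C_K$, and $F_J(f)=f^\top C_K^Jf$ whenever $J$ is coherent.

\subsubsection*{Feasibility}

By Proposition~\ref{prop_moment}, it suffices to show that $F_J\ge0$ for every $J$.
Among the copies of original parties, let $I_0$ consist of those that are alone in at least one of their classes, and let $I_1$ consist of the rest.

We claim that $I_1$ is coherent.
Otherwise there are $x,y\in I_1$, of types $p\ne q$, that share a copy of some source $\alpha$ but do not share all sources in $S_p\cap S_q$.
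Then $\ell=\{p,q\}$ is a link, and $x$ and $y$ lie in different $\ell$-classes.
Each of these classes has a second member, attached to the same copy of $\alpha$.
That source copy already serves $x$ and $y$, so both second members have type $\ell$.
It therefore serves two copies of $\ell$, a contradiction.

Let $f_0$ and $f_1$ be the restrictions of $f$ to $I_0$ and $I_1$, and write $B=B(Q)$.
The singleton classes give $\Pi_J(f)\ge\|f_0\|^2$.
By \eqref{norm} and the hypothesis applied to $I_1$,
\[
F_J(f)\ge\delta\|f_1\|^2-2B\|f_1\|\|f_0\|+(K-B)\|f_0\|^2
\ge\Bigl(K-B-\frac{B^2}{\delta}\Bigr)\|f_0\|^2\ge0.
\]

\subsubsection*{Infeasibility}

Let $I$ and $f$ be as in ii).
For each link $\ell=\{p,q\}$ and each $\ell$-class $U$ of $I$, add one copy of $\ell$ with the indexes of $U$, and give it the value $-\sum_{x\in U}f_x$.
Since $I$ is coherent, different $\ell$-classes use different copies of every source in $S_\ell$.
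The result $J$ is therefore an inflation.
Denote the extended vector by $h$.

The indexes of each copy in $J$ are a restriction of those of some parent copy in $I$.
If two copies in $J$ share a source copy, their parents either coincide or share it.
In both cases the parents agree on all common sources, and hence so do the two copies.
Thus $J$ is coherent.

By construction $\Pi_J(h)=0$, so $h^\top C_K^Jh=f^\top Q^If\le-\gamma\|f\|^2$.
Each class of $I$ has at most two members, and each member of $I$ lies in at most $n-1$ classes.
Hence $\|h\|^2\le2n\|f\|^2$, which completes the proof. \QED

\section{Proof for Section \ref{sec_dec}}

\subsection*{Proof of Proposition \ref{prop_dec}}

For the second assertion, take the Gaussian distribution of Example~\ref{ex}, and let each party round its output to a finite grid.
Rounding preserves compatibility.
For a fine and wide enough grid, it also preserves the strict violation of \eqref{ineq}.

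For the first assertion, we follow the strategy of Beigi and Renou (2022) and turn a separating matrix into an inflation.
By adding unused sources, assume that there are exactly three.
Suppose that $C$ is feasible but not decomposable.
The decomposable matrices form a closed convex cone.
So there is a symmetric $H$ with $\operatorname{tr}(HC)<0$ whose principal submatrix $H[\alpha]$, on the parties attached to $\alpha$, is positive semidefinite for every source $\alpha$.

Let $Z$ be the set of parties attached to all three sources, and let $H'=H_{PZ}H_{ZZ}^{+}H_{ZP}$, where $+$ denotes the pseudoinverse.
Then $H'$ is positive semidefinite, so $\operatorname{tr}(H'C)\ge0$.
Taking Schur complements in each $H[\alpha]$ shows that $H-H'$ vanishes on the rows in $Z$ and has positive semidefinite source blocks.
We may therefore replace $H$ by $H-H'$ and delete the parties in $Z$.
Group the remaining parties according to their sets of sources.
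A group has at most two sources, and different groups have at most one in common.

For each $\alpha$, round an $\calN(0,H[\alpha])$ vector coordinatewise to a common finite grid, obtaining a distribution $\nu_\alpha$.
If a group has sources $\alpha$ and $\beta$, then $\nu_\alpha$ and $\nu_\beta$ have the same marginal on it.
These equalities define a rational polytope, so we can preserve them while perturbing all probabilities to multiples of $1/m$ for some $m$.
In this way the second moments of $\nu_\alpha$ can be made arbitrarily close to $H[\alpha]$.

Take $m$ copies of each source $\alpha$, and mark them with vectors having empirical distribution $\nu_\alpha$.
For a group with two sources, match the copies of these sources so that the marks agree on the group.
Attach one copy of every party of the group to each matched pair.
For a group with one source, attach one copy of every party to each source copy.
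The resulting inflation $I$ is coherent, and the marks define a vector $f\in\R^I$.
Since $C_{pq}=0$ when $p$ and $q$ have no common source, $f^\top C^If/m$ is arbitrarily close to $\operatorname{tr}(HC)<0$.
This contradicts Corollary~\ref{cor_coh}. \QED

\section{Proof for Section \ref{sec_und}}

\subsection*{Proof of Lemma \ref{lem_enc}}

\subsubsection*{Construction}

Let $G$ be the graph of Lemma~\ref{lem_disc}.
A \emph{label} is a pair $\tau=(A,c)$ with $A\in\calA$ and $c\in\{0,1,\ldots,2|\calW|\}$.
For each label $\tau=(A,c)$ and each $w\in\calW\setminus A$, let $\Delta_{\tau,w}$ be an oriented triangle formed by $o$ and two new vertices.
The sources are the vertices of $G$ and these new vertices.
The parties are as follows, where a party ``on'' an edge or triangle is attached to its vertices.
\begin{enumerate}[\rm (a)]
\item One party on each edge of $G$. We fix one such party $b$ attached to $o$.
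\item One party on each face of $G$.
\item For each label $\tau$, one party, also called $\tau$, attached only to $o$.
\item For each $\tau=(A,c)$ and $w\in\calW$, one party $d_{\tau,w}$. It is on $\Delta_w$ if $w\in A$, and on $\Delta_{\tau,w}$ otherwise.
\item For each $\tau=(A,c)$ and $w\notin A$, a \emph{track} of six parties $k_1,\ldots,k_6$, on the successive edges of $\Delta_w$ followed by those of $\Delta_{\tau,w}$.
\end{enumerate}

A \emph{check} at a source is a linear form in the values of the parties attached to it.
We use the following checks.
\begin{enumerate}[\rm (C1).]
\item At each vertex of $G$, the difference of any two attached parties of kinds (a) and (b).
\item At $o$, the form $b-\sum_\tau\tau$, and the forms $\tau-d_{\tau,w}$.
\item For each track, the form $\tau-k_1$ at $o$, the forms $k_i-k_{i+1}$ $(1\le i\le5)$ at the common source of $k_i$ and $k_{i+1}$, and the form $k_4+k_6$ at $o$.
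\end{enumerate}
Let $Q_0=\sum\chi\chi^\top$, summed over all checks $\chi$ at all sources.
This matrix respects the network.
Given a vector $f$ on an inflation, evaluate each check at each copy of its source, counting absent parties as $0$, and call the results \emph{residuals}.
On a coherent inflation $I$, the quantity $f^\top Q_0^If$ is exactly the sum of the squared residuals.

Let $n$ be the number of parties and $M$ the total length of the words in $\calW$.
Put
\[
\theta=\frac{\varepsilon}{20nM},\qquad
\eta=\frac{\varepsilon\theta^2}{2(2n+1)^4},\qquad
\delta=\frac{\eta}{2n},\qquad
Q=Q_0+\delta\,\mathrm{Id}-\eta\,e_be_b^\top.
\]
If $g$ denotes the restriction of $f$ to the copies of $b$, then
\begin{equation}\label{Qf}
f^\top Q^If=f^\top Q_0^If+\delta\|f\|^2-\eta\|g\|^2.
\end{equation}

\subsubsection*{Defect at Least $\varepsilon$}

Fix a coherent inflation $I$ and a vector $f$.
By \eqref{Qf}, we must show that $f^\top Q_0^If\ge\eta\|g\|^2$.

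The copies of each party of kind (a) form a partial matching between source copies.
Add unused source copies and dummy edges of value $0$ to complete these matchings to a cover of $G$.
This creates no nonzero residual.
Let $\Omega$ be the fiber over $o$, with the action of Lemma~\ref{lem_disc}.
Regard $g$ as a function on $\Omega$, equal to $0$ where $b$ is absent.

Join two source copies if they share a party copy or a dummy edge.
The resulting graph has degree at most $2n$.
For $\omega\in\Omega$, let $r(\omega)$ be the largest absolute residual within distance $4$ of $\omega$ in this graph.
Then
\begin{equation}\label{rsum}
\sum_\omega r(\omega)^2\le(2n+1)^4f^\top Q_0^If.
\end{equation}
Call $\omega$ \emph{quiet} if $r(\omega)<\theta|g(\omega)|$.
We claim that a quiet point $\omega$ is good, and that
\begin{equation}\label{close}
|g(\omega w')-g(\omega)|\le5\theta|g(\omega)|\quad\text{for every prefix $w'$ of a word in $\calW$}.
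\end{equation}

Write $r=r(\omega)$.
Apply (C1) along paths of the cover.
At every vertex within distance $4$ of $\omega$ in the cover, each party of kind (a) or (b) at that source has a value within $5r$ of $g(\omega)$.
These values are nonzero, so all these parties are present.

Now consider a copy of a party on a triangle of $G$, attached to a vertex within distance $3$ of $\omega$.
By coherence, the lifts of the three edges of the triangle follow the source copies of that party, so the triangle is closed there.
This applies to all faces.
Lemma~\ref{lem_disc} then yields \eqref{close} and shows that the lift of $\Delta_w$ from $\omega$ ends at $\omega w$.

There are at most $n$ labels, and $|g(\omega)|>20nr$.
By (C2), some label $\tau=(A,c)$ therefore has a value $a$ at $\omega$ with $|a|\ge(|g(\omega)|-r)/n>6r$.
By (C2) again, every $d_{\tau,w}$ is present at $\omega$.
\begin{itemize}
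\item If $w\in A$, then $d_{\tau,w}$ closes $\Delta_w$ at $\omega$. Hence $\omega w=\omega$.
\item If $w\notin A$, suppose that $\omega w=\omega$, and follow the track from $\omega$.
By (C3), the successive copies of $k_i$ have values within $ir$ of $a$, so they are present.
By coherence with the parties of kind (a), the first three follow the lift of $\Delta_w$ and return to $\omega$.
By coherence with $d_{\tau,w}$, the last three follow its triangle and return to $\omega$ again.
The check $k_4+k_6$ at $\omega$ then has absolute residual at least $2|a|-10r>r$, a contradiction.
\end{itemize}
Thus the words fixing $\omega$ are exactly those in $A$, and the claim is proved.

We finish with a level-set argument of the kind used by Namioka (1964).
For $t>0$, let $\Omega_t=\{\omega:g(\omega)^2>t\}$, and let each generator act on $\Omega_t$ by its first-return map.
A quiet point of $\Omega_t$ is good for this new action if $\omega w'\in\Omega_t$ for all prefixes $w'$.
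Since the defect is at least $\varepsilon$,
\[
\varepsilon|\Omega_t|\le\#\{\omega\in\Omega_t\text{ not quiet}\}
+\sum_{w'}\#\{\omega\in\Omega_t\text{ quiet}:\omega w'\notin\Omega_t\},
\]
where $w'$ ranges over the at most $M$ nonempty prefixes.
Integrating over $t$ and using \eqref{close}, we get
\begin{align*}
\varepsilon\|g\|^2
&\le\sum_{\omega\text{ not quiet}}g(\omega)^2+\sum_{w'}\sum_{\omega\text{ quiet}}\bigl(g(\omega)^2-g(\omega w')^2\bigr)_+\\
&\le\theta^{-2}\sum_\omega r(\omega)^2+10M\theta\|g\|^2.
\end{align*}
As $10M\theta\le\varepsilon/2$, inequality \eqref{rsum} gives $f^\top Q_0^If\ge\eta\|g\|^2$.

\subsubsection*{Defect Zero}

Choose an action on $\Omega$ in which at most a fraction $\eta/4$ of the points are not good.
Color $\Omega$ greedily with the colors $0,\ldots,2|\calW|$ so that $\omega$ and $\omega w$ have different colors whenever $w\in\calW$ and $\omega w\ne\omega$.
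Give each good point the label consisting of its set of fixing words and its color.

Take two disjoint copies, marked $+$ and $-$, of the cover in Lemma~\ref{lem_disc}(i).
Place parties of kinds (a) and (b) on all lifted edges and faces, with value $\pm1$ according to the mark.
For each good point $\omega$, with label $\tau=(A,c)$, and each sign $\pm$, add the following copies, all with value $\pm1$.
\begin{itemize}
\item A copy of $\tau$ at $\omega^\pm$.
\item For $w\in A$, a copy of $d_{\tau,w}$ on the closed lift of $\Delta_w$ at $\omega^\pm$.
\item For $w\notin A$, a copy of $d_{\tau,w}$ attached to $\omega^\pm$ and two fresh source copies.
\item For $w\notin A$, a track. Its first three parties follow the lift of $\Delta_w$ from $\omega^\pm$ to $(\omega w)^\pm$. Its last three lead from $(\omega w)^\pm$, through two further fresh source copies, to $(\omega w)^\mp$.
\end{itemize}
This is an inflation $I$, because $\omega\mapsto\omega w$ is injective.

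To verify coherence, note that two parties with at least two common sources either both lie in $G$ or both lie in the same $\Delta_{\tau,w}$.
In the first case, their copies are lifted edges or triangles of a cover.
If these share a vertex, they share all lifts of their common vertices.
In the second case, one party is $d_{\tau,w}$ and the other is $k_4$, $k_5$, or $k_6$.
Their copies use different fresh vertices.
They also use different copies of $o$, since $d_{\tau,w}$ sits at points of color $c$, whereas $k_4$ and $k_6$ sit at points of other colors.
So they share nothing.

All residuals vanish, except that $b-\sum_\tau\tau$ equals $\pm1$ at points that are not good.
In particular, $k_4+k_6$ vanishes because the copies of $k_4$ and $k_6$ at $(\omega w)^\pm$ have opposite signs.
Each party has at most $2|\Omega|=\|g\|^2$ copies.
Hence $f^\top Q_0^If\le\frac\eta4\|g\|^2$ and $\|f\|^2\le n\|g\|^2$, and \eqref{Qf} gives
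\[
f^\top Q^If\le\Bigl(\frac\eta4+\frac\eta2-\eta\Bigr)\|g\|^2\le-\frac\delta2\|f\|^2.
\]
\QED

\subsection*{Proof of Proposition \ref{prop_main}}

Apply Lemmas~\ref{lem_bclv} and~\ref{lem_enc}, and then Proposition~\ref{prop_link} with $K=B(Q)+B(Q)^2/\delta$.
Multiply the resulting matrix by a positive integer to clear denominators.
This computes a network with $N$ parties and at most three sources per party, an integer matrix $C$, and a rational $\gamma>0$.
If the machine does not halt, then $C$ is feasible.
If it halts, then
\begin{equation}\label{wit}
h^\top C^Jh\le-\gamma\|h\|^2\quad\text{for some coherent inflation $J$ and some $h\ne0$}.
\end{equation}
By Corollary~\ref{cor_coh}, this proves the statement about matrices.

If $C$ is not positive semidefinite, the machine halts.
In that case, return two parties with separate sources reporting the same fair bit, and $\kappa=1/10$.
No product distribution is within this distance.

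Otherwise, let $X\sim\calN(0,C)$.
Take a rational $t\in(0,1)$ and a positive integer $m$, and put $a=\sqrt{-2\log t}$.
Given $X$, let each party $p$ draw $m$ independent signs with mean $\sin(aX_p)$ and report their average $Z_p$.
Let $\mu$ be the distribution of $Z$.
If the machine does not halt, then $\mu$ is compatible by Proposition~\ref{prop_moment}, because $Z$ is obtained from $X$ by private processing.

Each probability under $\mu$ is the expectation of a rational polynomial in the variables $\sin(aX_p)$.
For every integer vector $k$,
\[
\E\bigl[e^{iak^\top X}\bigr]=t^{k^\top Ck}
\]
is rational.
So the probabilities are rational and can be computed exactly.

As $t\to1$ and $m(1-t)\to\infty$, we have $Z_p/a\to X_p$ in mean square and $a^2/(2-2t)\to1$.
We can therefore find $t$ and $m$ by search so that every entry of $\Cov[Z]/(2-2t)$ is within $\gamma/(3N)$ of the corresponding entry of $C$.
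Set
\[
\kappa=\frac{(1-t)\gamma}{9N}.
\]

Let $\mu'$ be a distribution on the same alphabets within total variation distance $\kappa$ of $\mu$.
Since outputs lie in $[-1,1]$, each covariance changes by at most $6\kappa$.
Let $C'$ be the covariance matrix of $\mu'$ divided by $2-2t$.
Then $B(C'-C)\le2\gamma/3$.
If the machine halts, \eqref{norm} and \eqref{wit} give $h^\top(C')^Jh<0$.
By Corollary~\ref{cor_coh}, $\mu'$ is not compatible. \QED

\subsection*{Proof of Corollary \ref{cor_level}}

Up to isomorphism, each level involves finitely many inflations.
Passing it amounts to the solvability of a finite system of rational polynomial equations and inequalities, which is decidable by Tarski's theorem.
By compactness of a product of finite-dimensional simplices, $\mu$ is compatible if and only if it passes every level.
Hence incompatibility is recursively enumerable, and Proposition~\ref{prop_main} makes it complete.
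A computable bound on the level, applied to the output of Proposition~\ref{prop_main}, would decide the halting problem. \QED

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item \AA berg, J., R. Nery, C. Duarte, and R. Chaves (2020). Semidefinite tests for quantum network topologies. \emph{Physical Review Letters} 125, 110505.
\item Bancal, J.-D., and N. Gisin (2021). Nonlocal boxes for networks. \emph{Physical Review A} 104, 052212.
\item Beigi, S., and M.-O. Renou (2022). Covariance decomposition as a universal limit on correlations in networks. \emph{IEEE Transactions on Information Theory} 68, 384--394.
\item Bergemann, D., and S. Morris (2013). Robust predictions in games with incomplete information. \emph{Econometrica} 81, 1251--1308.
\item Bowen, L., M. Chapman, A. Lubotzky, and T. Vidick (2024). The Aldous--Lyons conjecture I: Subgroup tests. arXiv:2408.00110.
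\item Bowen, L., M. Chapman, and T. Vidick (2024). The Aldous--Lyons conjecture II: Undecidability. arXiv:2501.00173.
\item Centeno, D., A. Coquet, M. Ciudad Ala\~n\'on, L. Tendick, M.-O. Renou, and E. Wolfe (2026). Coordination requires a common cause in quantum theory. Preprint.
\item Centeno, D., and E. Wolfe (2024). On the significance of intermediate latents. Preprint.
\item Coiteux-Roy, X., E. Wolfe, and M.-O. Renou (2021). Any physical theory of nature must be boundlessly multipartite nonlocal. \emph{Physical Review A} 104, 052207.
\item Gisin, N., J.-D. Bancal, Y. Cai, P. Remy, A. Tavakoli, E. Zambrini Cruzeiro, S. Popescu, and N. Brunner (2020). Constraints on nonlocality in networks from no-signaling and independence. \emph{Nature Communications} 11, 2378.
\item Henson, J., R. Lal, and M. F. Pusey (2014). Theory-independent limits on correlations from generalized Bayesian networks. \emph{New Journal of Physics} 16, 113043.
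\item Ji, Z., A. Natarajan, T. Vidick, J. Wright, and H. Yuen (2020). MIP$^*$=RE. arXiv:2001.04383.
\item Kela, A., K. von Prillwitz, J. \AA berg, R. Chaves, and D. Gross (2020). Semidefinite tests for latent causal structures. \emph{IEEE Transactions on Information Theory} 66, 339--349.
\item Miyashita, M., and T. Ui (2024). On the Pettis integral approach to large population games. arXiv:2403.17605.
\item Namioka, I. (1964). F\o lner's conditions for amenable semi-groups. \emph{Mathematica Scandinavica} 15, 18--28.
\item Navascu\'es, M., and E. Wolfe (2020). The inflation technique completely solves the causal compatibility problem. \emph{Journal of Causal Inference} 8, 70--91.
\item Rosset, D., N. Gisin, and E. Wolfe (2018). Universal bound on the cardinality of local hidden variables in networks. \emph{Quantum Information and Computation} 18, 910--926.
\item Tavakoli, A., A. Pozas-Kerstjens, M.-X. Luo, and M.-O. Renou (2022). Bell nonlocality in networks. \emph{Reports on Progress in Physics} 85, 056001.
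\item Wolfe, E., R. W. Spekkens, and T. Fritz (2019). The inflation technique for causal inference with latent variables. \emph{Journal of Causal Inference} 7(2).
\end{list}

\end{document}
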